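\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[total={155mm,225mm}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{SA}{Standing Assumption}

\newcommand{\with}{\mathbin{\&}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ct}{\rightarrowtail}
\newcommand{\sQ}{{\sf Q}}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\sub}{{\rm sub}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\ulim}[1]{\lim\nolimits_{#1}}
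\setlist[enumerate]{itemsep=0pt}

\begin{document}

\title{Injective quantale-valued approach spaces\\ and the range of Scott's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu and Zhang proved that, over a continuous t-norm, a separated injective $[0,1]$-approach space is a continuous $[0,1]$-lattice with its Scott structure. This paper strengthens their result to an equivalence, valid for every commutative quantale $\sQ$ that is integral or a coframe: the separated injective $\sQ$-approach spaces are the spaces that carry the Scott structure of a continuous $\sQ$-lattice with continuous cotensors. Over a left continuous t-norm, a continuous $[0,1]$-lattice is injective exactly when it has no two-element retract. It follows that Scott's theorem holds verbatim for a quantale on $[0,1]$ if and only if the quantale has no prime element. The continuous t-norms with this property are the well-ordered ordinal sums of \L ukasiewicz t-norms. This gives a negative answer to the question, left open by Yu and Zhang, whether the \L ukasiewicz t-norm is the only one.
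\end{abstract}

\section{Introduction}

Scott \cite{Scott72} showed that a $T_0$ space is injective if and only if it is a continuous lattice with the Scott topology. Each notion in this statement has a counterpart over a quantale $\sQ$. Ordered sets become $\sQ$-ordered sets and topological spaces become $\sQ$-approach spaces. A space $X$ has a specialization $\sQ$-order $\Omega X$, and a continuous $\sQ$-lattice $L$ has a Scott structure $\Sigma L$. It is then natural to ask whether Scott's theorem survives \cite[Question 3.6]{YZ}.

Yu and Zhang \cite{YZ} studied this for $\sQ=([0,1],\with,1)$ with $\with$ a continuous t-norm. Their main theorem \cite[Theorem 6.10]{YZ} gives one implication: if $X$ is separated and injective, then $\Omega X$ is a continuous $[0,1]$-lattice and $X=\Sigma\Omega X$. They examined the converse under the condition (S), which asks that the implication of $\with$ be continuous off the diagonal. Under (S), the converse holds only for the \L ukasiewicz t-norm \cite[Theorem 6.17]{YZ}. Their paper closes with the question whether this remains true without (S).

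We prove the following.
\begin{enumerate}[label=(\Alph*)]
\item Let $\sQ$ be integral or a coframe. A separated $\sQ$-approach space $X$ is injective \emph{if and only if} $\Omega X$ is a continuous $\sQ$-lattice with continuous cotensors and $X=\Sigma\Omega X$ (Theorem \ref{main}).
\item Let $\with$ be a left continuous t-norm and $L$ a continuous $[0,1]$-lattice. Then $\Sigma L$ is injective if and only if $L$ has no two-element retract (Theorem \ref{retract}).
\item Let $\sQ$ be any quantale on the lattice $[0,1]$. Then $\Sigma L$ is injective for all continuous $\sQ$-lattices $L$ if and only if $\sQ$ has no prime element (Theorem \ref{classification}).
\end{enumerate}
For continuous t-norms, (C) singles out the well-ordered ordinal sums of \L ukasiewicz t-norms. So Scott's theorem holds for uncountably many non-isomorphic continuous t-norms, of which just one satisfies (S). It also holds for some discontinuous t-norms. As a by-product, we show that continuous $[0,1]$-lattices are monadic over sets for every continuous t-norm, which settles a second question in \cite{YZ}.

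Some comments on earlier work are in order. The closest precedent for (A) is due to Gutierres and Hofmann \cite{GH}. For Lawvere's quantale, they describe the injective approach spaces as continuous lattices with an action of $[0,\infty]$, and the idea of detecting injectivity through an action is theirs. For the same quantale, the Scott structure is studied by Li and Zhang \cite{LiZ}. Hofmann \cite{Hof} identifies injectivity with cocompleteness for strict topological theories. Our extension formula is of the Kan type used there and in \cite{Scott72}. The use of ultrafilters for $\sQ$-approach spaces follows Lai and Tholen \cite{LT}. Yao \cite{Yao} has a frame-valued Scott theorem for different notions of space and ideal.

Both \cite{Hof} and \cite{YZ} rely on the quantale itself being an injective space. This fails for every discontinuous t-norm (Remark \ref{K}). We therefore apply injectivity directly to small test spaces. These elaborate on the extension argument in \cite[Lemma 6.18]{YZ}.

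\section{Quantale-valued orders and approach spaces}

Throughout, $\sQ=(\sQ,\with,k)$ is a commutative unital quantale with bottom $0$, top $1$ and implication $\ra$. It is \emph{integral} if $k=1$. The integral quantales on $[0,1]$ are the left continuous t-norms.

\begin{SA}
For every $S\subseteq\sQ$,
\begin{equation}\label{H}
k\vee\bw S=\bw_{s\in S}(k\vee s).\tag{H}
\end{equation}
This holds trivially if $\sQ$ is integral. It also holds if $\sQ$ is a coframe, in particular if $\sQ$ is a chain or is completely distributive. Its only use is in Lemma \ref{test}.
\end{SA}

Terminology follows \cite{YZ}. A \emph{$\sQ$-ordered set} is a set $L$ with values $L(x,y)\in\sQ$ such that $k\le L(x,x)$ and $L(y,z)\with L(x,y)\le L(x,z)$. Its underlying order $L_0$ is given by $x\le y$ iff $k\le L(x,y)$, and $L$ is \emph{separated} if this order is antisymmetric. A \emph{weight} is a map $\phi\colon L\lra\sQ$ with $\phi(y)\with L(x,y)\le\phi(x)$. The weights form a $\sQ$-ordered set $\CP L$ under $\sub(\phi,\psi)=\bw_x(\phi(x)\ra\psi(x))$. A separated $L$ is a \emph{complete $\sQ$-lattice} if each weight $\phi$ has a supremum, that is, an element with $L(\sup\phi,y)=\sub(\phi,L(-,y))$ for all $y$.

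We need the following standard facts; see \cite{Stubbe05,Stubbe06} and \cite[Section 2]{YZ}. The $\sQ$-ordered sets $\CP L$ and $(\sQ,\ra)$ are complete $\sQ$-lattices. A retract of a complete $\sQ$-lattice under $\sQ$-order-preserving maps is a complete $\sQ$-lattice. If $L$ is a complete $\sQ$-lattice, then $L_0$ is a complete lattice, and
\[L\Big(\bv A,y\Big)=\bw_{a\in A}L(a,y),\qquad L\Big(x,\bw A\Big)=\bw_{a\in A}L(x,a).\]
Moreover, $L$ has \emph{tensors} $p\otimes x$ and \emph{cotensors} $p\ct y$, defined by
\[L(p\otimes x,y)=p\ra L(x,y)=L(x,p\ct y).\]
Thus
\[p\otimes x\le y\iff p\le L(x,y)\iff x\le p\ct y,\]
and we have $k\ct y=y$ and $p\ct(q\ct y)=(p\with q)\ct y$.

For a subset $A$ of a $\sQ$-ordered set $L$, put $\phi_A=\bv_{a\in A}L(-,a)$. By the Yoneda lemma, $\sub(\phi_A,\psi)=\bw_{a\in A}\psi(a)$ for each weight $\psi$. Hence $\sup\phi_A=\bv A$ when $L$ is complete.

A \emph{$\sQ$-approach space} is a set $X$ with a map $\delta\colon X\times2^X\lra\sQ$ such that
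\begin{enumerate}[label=(A\arabic*)]
\item $\delta(x,\{x\})\ge k$;
\item $\delta(x,\varnothing)=0$;
\item $\delta(x,A\cup B)=\delta(x,A)\vee\delta(x,B)$;
\item $\delta(x,A)\ge\big(\bw_{b\in B}\delta(b,A)\big)\with\delta(x,B)$.
\end{enumerate}
A map $f$ is \emph{continuous} if $\delta(x,A)\le\delta(f(x),f(A))$ for all $x$ and $A$. Subspaces are formed by restricting $\delta$. The space $X$ is \emph{injective} if every continuous map into $X$ from a subspace of a space $Z$ extends continuously to $Z$. The \emph{specialization $\sQ$-order} $\Omega X$ is given by $X(x,y)=\delta(x,\{y\})$, and $X$ is \emph{separated} if $\Omega X$ is. Each $\sQ$-ordered set $L$ gives a space $\Gamma L$ with $\delta(x,A)=\phi_A(x)$, and $\Omega\Gamma L=L$.

Given an ultrafilter $\fu$ on a set $I$, ``almost all $i$'' means all $i$ in some member of $\fu$. For a family $(x_i)_{i\in I}$ in a complete lattice, put
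\[\ulim{\fu}x_i=\bv_{B\in\fu}\bw_{i\in B}x_i.\]
We write $\ulim{\fu}f$ when the family is given by a map $f$. In a continuous lattice, $x\le\ulim{\fu}x_i$ holds iff each $z\ll x$ is below $x_i$ for almost all $i$, iff the family converges to $x$ along $\fu$ in the Scott topology. We use the interpolation property of $\ll$ freely \cite{Gierz}.

The \emph{lower topology} on $\sQ$ has the principal upper sets as subbasic closed sets. In this topology, $(p_i)$ converges to $p$ along $\fu$ iff $\ulim{\fu}p_i\le p$.

If $\fu$ is an ultrafilter on a subset of a $\sQ$-approach space, put $\delta(x,\fu)=\bw_{B\in\fu}\delta(x,B)$. The next lemma is the usual transitivity law for convergence (cf.\ \cite{LT}).

\begin{lem}\label{diag}
Let $W,Y$ be subsets of a $\sQ$-approach space $Z$. Let $\fw$ be an ultrafilter on $W$, and for each $w\in W$ let $\fu_w$ be an ultrafilter on $Y$. Then the ultrafilter $\fu=\{B\subseteq Y\mid B\in\fu_w\text{ for almost all }w\}$ satisfies
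\[\delta(z,\fw)\with\ulim{\fw}\delta(w,\fu_w)\le\delta(z,\fu)\qquad(z\in Z).\]
\end{lem}

\begin{proof}
Let $B\in\fu$ and $C\in\fw$. The set $C'=\{w\in C\mid B\in\fu_w\}$ belongs to $\fw$. By (A4),
\[\delta(z,B)\ge\delta(z,C')\with\bw_{w\in C'}\delta(w,B)\ge\delta(z,\fw)\with\bw_{w\in C}\delta(w,\fu_w).\]
Take the join over $C$ and the meet over $B$.
\end{proof}

\section{Continuous $\sQ$-lattices}

In this section $L$ is a complete $\sQ$-lattice and $\ll$ is the way below relation of $L_0$.

A weight is \emph{forward Cauchy} if it has the form $\bv_i\bw_{j\ge i}L(-,x_j)$ for a net with $k\le\bv_i\bw_{l\ge j\ge i}L(x_j,x_l)$. Since $\bw_{j\ge i}L(-,x_j)=L(-,\bw_{j\ge i}x_j)$, these weights are exactly the $\phi_D$ with $D\subseteq L_0$ directed. They form a $\sQ$-ordered subset $\CD L$ of $\CP L$. The definitions of \cite[Sections 5 and 6]{YZ} therefore take the following form.
\begin{itemize}
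\item $L$ is a \emph{continuous $\sQ$-lattice} if $\sup\colon\CD L\lra L$ has a left adjoint. That is, for each $x$ there is a directed set $E_x$ such that, for all directed $D$,
\begin{equation}\label{adj}
L\Big(x,\bv D\Big)=\bw_{e\in E_x}\bv_{d\in D}L(e,d).
\end{equation}
\item A $\sQ$-order-preserving map between complete $\sQ$-lattices is \emph{$\sQ$-Scott continuous} if it preserves suprema of forward Cauchy weights, that is, directed joins.
\item A weight $\phi$ is \emph{Scott closed} if $\phi(\bv D)=\bw_{d\in D}\phi(d)$ for all directed $D$. The \emph{Scott structure} of $L$ is
\[\sigma(x,A)=\bw\{\phi(x)\mid\phi\text{ is Scott closed and }\phi(a)\ge k\text{ for all }a\in A\}.\]
We write $\Sigma L=(L,\sigma)$.
\end{itemize}

For continuous t-norms, the next two lemmas are contained in \cite[Propositions 5.7, 5.8 and Lemma 6.8]{YZ}.

\begin{lem}\label{cont}
Suppose that $L_0$ is a continuous lattice and that, for all $x$ and all directed $D$,
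\begin{equation}\label{star}
L\Big(x,\bv D\Big)=\bw_{z\ll x}\bv_{d\in D}L(z,d).
\end{equation}
Then $L$ is a continuous $\sQ$-lattice. The converse holds if $\sQ$ is a continuous lattice. If $L_0$ is continuous, the inequality $\ge$ in \eqref{star} is automatic.
\end{lem}

\begin{proof}
For the first claim take $E_x=\{z\mid z\ll x\}$. For the last, note that the right side of \eqref{star} is at most $\bw_{z\ll x}L(z,\bv D)=L(x,\bv D)$.

Now let $\sQ$ be a continuous lattice and assume \eqref{adj}. The choices $D=E_x$ and $D=\{x\}$ show that $x=\bv E_x$. Let $e\in E_x$ and let $q\ll k$ in $\sQ$. If $x\le\bv D$ with $D$ directed, then $k\le\bv_dL(e,d)$, so $q\otimes e\le d$ for some $d\in D$. Hence $q\otimes e\ll x$. As $x$ is the join of these elements, $L_0$ is continuous. Finally, each $z\ll x$ lies below a member of $E_x$, so \eqref{adj} gives $\le$ in \eqref{star}.
\end{proof}

\begin{lem}\label{sigma}
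If $L_0$ is continuous and \eqref{star} holds, then
\begin{equation}\label{formula}
\sigma(x,A)=\bw_{z\ll x}\bv_{a\in A}L(z,a).
\end{equation}
If moreover $\sQ$ is a chain or is finite, then $\Sigma L$ is a $\sQ$-approach space and $\Omega\Sigma L=L$.
\end{lem}

\begin{proof}
Let $\psi(x)$ be the right side of \eqref{formula}, and let $E_x=\{z\mid z\ll x\}$. Then $\psi(x)=\sub(\phi_{E_x},\phi_A)$, while $L(x',x)=\sub(\phi_{E_{x'}},\phi_{E_x})$ by \eqref{star}. So $\psi$ is a weight. It is Scott closed because $E_{\bv D}=\bigcup_{d\in D}E_d$ for directed $D$, and it is at least $k$ on $A$. Any Scott closed weight $\phi$ that is at least $k$ on $A$ dominates $\phi_A$, so $\phi(x)=\bw_{z\ll x}\phi(z)\ge\psi(x)$. This proves \eqref{formula}.

Formula \eqref{formula} gives (A1), (A2) and $\sigma(x,\{y\})=L(x,y)$. It gives (A3) whenever binary joins in $\sQ$ distribute over filtered meets, as they do in chains and in finite lattices. For (A4), put $c=\bw_{b\in B}\sigma(b,A)$. The weight $c\ra\sigma(-,A)$ is Scott closed and at least $k$ on $B$, so it dominates $\sigma(-,B)$.
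\end{proof}

\begin{defn}
A complete $\sQ$-lattice $L$ \emph{has continuous cotensors} if $L_0$ is a continuous lattice and the map
\[\sQ\times L_0\lra L_0,\qquad(p,y)\mapsto p\ct y\]
is continuous, where $\sQ$ carries the lower topology and $L_0$ the Scott topology.
\end{defn}

By the descriptions of convergence in Section 2, continuity of this map means that
\begin{equation}\label{K-ineq}
(\ulim{\fu}p_i)\ct(\ulim{\fu}y_i)\le\ulim{\fu}(p_i\ct y_i)
\end{equation}
for all families $(p_i)$, $(y_i)$ and all ultrafilters $\fu$.

When $L_0$ is continuous, it is enough to check continuity in each variable separately. Indeed, let $p\ct y$ lie in a Scott open set $U$. Then $p\ct z\in U$ for some $z\ll y$, and so $q\ct z\in U$ for all $q$ in a neighborhood $V$ of $p$. The neighborhood $V\times\{y'\mid z\ll y'\}$ of $(p,y)$ is mapped into $U$.

\begin{lem}\label{conseq}
Suppose that $L$ has continuous cotensors, and let $z\ll x$.
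\begin{enumerate}[label=\rm(\roman*)]
\item $p\otimes z\ll p\otimes x$ for all $p\in\sQ$.
\item If $\ulim{\fu}q_i\le L(x,y)$, then $q_i\le L(z,y)$ for almost all $i$.
\item If $G\subseteq\sQ$ is filtered and $\bw G\le L(x,y)$, then $g\le L(z,y)$ for some $g\in G$.
\end{enumerate}
Moreover, $L$ satisfies \eqref{star} and so is a continuous $\sQ$-lattice.
\end{lem}

\begin{proof}
(i) If $p\otimes x\le\bv D$ with $D$ directed, then $x\le p\ct\bv D=\bv_d(p\ct d)$. So $p\otimes z\le d$ for some $d\in D$.

(ii) By \eqref{K-ineq}, $z\ll x\le(\ulim{\fu}q_i)\ct y\le\ulim{\fu}(q_i\ct y)$.

(iii) Take an ultrafilter on $G$ containing all the sets $\{g'\in G\mid g'\le g\}$, $g\in G$. The limit of $G$ along it is at most $\bw G$, so (ii) applies.

Finally, let $D$ be directed and $p=L(x,\bv D)$. For each $z\ll x$ we have $p\otimes z\ll p\otimes x\le\bv D$, so $p\le L(z,d)$ for some $d\in D$. Now use Lemma \ref{cont}.
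\end{proof}

\section{Injective $\sQ$-approach spaces}

We come to the characterization of injective spaces.

\begin{thm}\label{main}
A separated $\sQ$-approach space $X$ is injective if and only if $\Omega X$ is a continuous $\sQ$-lattice with continuous cotensors and $X=\Sigma\Omega X$.
\end{thm}

The proof rests on three lemmas. For a general $\sQ$, the structure of a space need not be determined by ultrafilter convergence. The first lemma shows that ultrafilters still detect continuity of the maps that concern us.

\begin{lem}\label{key}
Let $L$ be a complete $\sQ$-lattice with continuous cotensors, $(Z,\delta)$ a $\sQ$-approach space and $f\colon Z\lra L$ a map. The following are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\delta(z,A)\le\sigma(f(z),f(A))$ for all $z\in Z$ and $A\subseteq Z$.
\item $\delta(z,\fu)\le L(f(z),\ulim{\fu}f)$ for all $z\in Z$ and all ultrafilters $\fu$ on $Z$.
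\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{formula} is available by Lemmas \ref{conseq} and \ref{sigma}.

$(1)\Rightarrow(2)$ Put $y=\ulim{\fu}f$. Let $u\ll f(z)$, choose $v$ with $u\ll v\ll f(z)$, and put $q_b=L(v,f(b))$ for $b\in Z$. For each $B\in\fu$,
\[\Big(\bw_{b\in B}q_b\Big)\otimes v\le\bw f(B)\le y.\]
So $\ulim{\fu}q_b\le L(v,y)$. By Lemma \ref{conseq}(ii), there is $B\in\fu$ with $q_b\le L(u,y)$ for all $b\in B$. Then
\[\delta(z,\fu)\le\delta(z,B)\le\sigma(f(z),f(B))\le\bv_{b\in B}q_b\le L(u,y).\]
The meet over all $u\ll f(z)$ gives (2).

$(2)\Rightarrow(1)$ Let $u\ll f(z)$ and put $s=\bv_{a\in A}L(u,f(a))$. We must show that $\delta(z,A)\le s$. Choose $v$ with $u\ll v\ll f(z)$.

Let $\fu$ be an ultrafilter on $Z$ containing $A$, and put $y=\ulim{\fu}f$. The set $\{\delta(z,B)\mid B\in\fu\}$ is filtered, and its meet is at most $L(f(z),y)$. By Lemma \ref{conseq}(iii), there is $B\in\fu$ such that $p\coloneqq\delta(z,B)\le L(v,y)$. By Lemma \ref{conseq}(i), $p\otimes u\ll p\otimes v\le y$. Hence $p\otimes u\le f(a)$ for almost all $a$, and in particular for some $a\in A$. Thus $p\le s$.

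By (A2) and (A3), the sets $B$ with $\delta(z,B)\le s$ form an ideal of $2^Z$. We have shown that this ideal meets every ultrafilter containing $A$. Therefore it contains $A$.
\end{proof}

\begin{lem}\label{topology}
Let $(X,\delta)$ be separated and injective. Then $\Omega X$ is a complete $\sQ$-lattice, and its underlying order $X_0$ is a continuous lattice. A point $x$ lies in the Scott closure of $A\subseteq X_0$ if and only if $k\le\delta(x,\fu)$ for some ultrafilter $\fu$ on $X$ containing $A$. In that case $k\le\delta(x,A)$.
\end{lem}

\begin{proof}
The Yoneda embedding makes $\Gamma\Omega X$ a subspace of $\Gamma\CP\Omega X$, and the identity map $\Gamma\Omega X\lra X$ is continuous. An extension of this map exhibits $\Omega X$ as a retract of $\CP\Omega X$. So $\Omega X$ is a complete $\sQ$-lattice.

Let $\cl A$ be the set of $x$ such that $k\le\delta(x,\fu)$ for some ultrafilter $\fu\ni A$. The operator $\cl$ is extensive and preserves finite unions. It is idempotent by Lemma \ref{diag}, applied with $W=\cl A$, $Y=X$ and ultrafilters $\fu_w\ni A$ satisfying $k\le\delta(w,\fu_w)$. So it defines a topological space $X_t$. The specialization order of $X_t$ is $X_0$; in particular, $X_t$ is $T_0$.

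For a topological space $S$, let $\iota S$ be the $\sQ$-approach space in which $\delta(s,A)$ is $k$ if $s\in\overline A$ and $0$ otherwise. We claim that a map $g\colon S\lra X_t$ is continuous iff $g\colon\iota S\lra X$ is. Necessity holds because $x\in\cl A$ implies $k\le\delta(x,A)$. For sufficiency, let $s\in\overline A$ and choose an ultrafilter $\fu\ni A$ converging to $s$. Then $k\le\delta(g(s),g(B))$ for all $B\in\fu$, so the image of $\fu$ witnesses that $g(s)\in\cl g(A)$.

Since $\iota$ preserves subspaces, the claim shows that $X_t$ is an injective $T_0$ space. By Scott's theorem \cite{Scott72}, $X_0$ is a continuous lattice and $X_t$ carries its Scott topology.
\end{proof}

\begin{lem}\label{test}
Let $(X,\delta)$ be separated and injective. Let $\fu$ be an ultrafilter on a set $I$, let $(p_i)_{i\in I}$ and $(y_i)_{i\in I}$ be families in $\sQ$ and $X$, and put $p=\ulim{\fu}p_i$. If $x\in X$ satisfies $p\le\delta(x,\{y_i\mid i\in B\})$ for all $B\in\fu$, then
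\[x\le\ulim{\fu}(p_i\ct y_i).\]
\end{lem}

\begin{proof}
Let $Z$ be the disjoint union of $I$, a copy $\{i'\mid i\in I\}$ of $I$, and a point $*$. For $S\subseteq Z$, put $S_0=S\cap I$ and $S_1=\{i\in I\mid i'\in S\}$. Write $q[P]$ for $q$ if the statement $P$ is true, and for $0$ otherwise. Define
\begin{align*}
\delta_Z(i,S)&=k[i\in S],\\
\delta_Z(i',S)&=k[i'\in S]\vee p_i[i\in S],\\
\delta_Z(*,S)&=k[*\in S]\vee p[S_0\in\fu]\vee k[S_1\in\fu].
\end{align*}

\textbf{Step 1}. We check that $Z$ is a $\sQ$-approach space. Axioms (A1)--(A3) are clear. For (A4), fix $A,B\subseteq Z$ and put $c=\bw_{b\in B}\delta_Z(b,A)$. It suffices to prove $c\with t\le\delta_Z(z,A)$ for each nonzero term $t$ in the definition of $\delta_Z(z,B)$.

For the term $k[z\in B]$, this holds because $c\le\delta_Z(z,A)$ when $z\in B$.

For the terms $p_i[i\in B]$ and $p[B_0\in\fu]$, the set $B_0$ is nonempty. So $c\le k$, and $c=0$ unless $B_0\subseteq A_0$. If $B_0\subseteq A_0$, the same term occurs in $\delta_Z(z,A)$.

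For the term $k[B_1\in\fu]$, choose $C\in\fu$ with $C\subseteq B_1$ such that each of $A_0$, $A_1$ either contains $C$ or is disjoint from $C$. By \eqref{H} and the inequality $\bw_{i\in C}p_i\le p$,
\[c\le\bw_{i\in C}\big(k[A_1\in\fu]\vee p_i[A_0\in\fu]\big)\le k[A_1\in\fu]\vee p[A_0\in\fu]\le\delta_Z(*,A).\]

\textbf{Step 2}. By hypothesis, the map $i\mapsto y_i$, $*\mapsto x$ is continuous on the subspace $I\cup\{*\}$. Let $F\colon Z\lra X$ be a continuous extension. Then $p_i\le\delta_Z(i',\{i\})\le X(F(i'),y_i)$, so $F(i')\le p_i\ct y_i$.

Let $\fv$ be the image of $\fu$ under $i\mapsto F(i')$. Continuity of $F$ at $*$ gives $k\le\delta(x,\fv)$. By Lemma \ref{topology}, $x$ lies in the Scott closure of $\{F(i')\mid i\in B\}$ for each $B\in\fu$. So if $z\ll x$, the set $\{i\mid z\le F(i')\}$ meets every member of $\fu$, and hence belongs to $\fu$. Therefore $x\le\ulim{\fu}F(i')\le\ulim{\fu}(p_i\ct y_i)$.
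\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} By Lemma \ref{topology}, $\Omega X$ is complete and $X_0$ is continuous. To prove \eqref{K-ineq}, put $p=\ulim{\fu}p_i$, $y=\ulim{\fu}y_i$ and $x=p\ct y$. For $B\in\fu$, the point $y$ lies in the Scott closure of $A=\{y_i\mid i\in B\}$. So by Lemma \ref{topology} and (A4),
\[\delta(x,A)\ge\delta(y,A)\with\delta(x,\{y\})\ge k\with p=p.\]
Lemma \ref{test} now gives \eqref{K-ineq}. Thus $\Omega X$ has continuous cotensors, and it is a continuous $\sQ$-lattice by Lemma \ref{conseq}.

Next, let $x\in X$, let $\fu$ be an ultrafilter on $X$, and put $p=\delta(x,\fu)$. Apply Lemma \ref{test} to the constant family $p$ and the identity family of $X$. It yields
\[x\le\ulim{\fu}(p\ct a)\le p\ct\ulim{\fu}a,\]
where $a$ runs over $X$. So the identity map satisfies condition (2) of Lemma \ref{key}, and $\delta\le\sigma$.

For the reverse inequality, note that $x$ lies in the Scott closure of $E=\{z\mid z\ll x\}$, so $k\le\delta(x,E)$. By (A4) and \eqref{formula},
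\[\delta(x,A)\ge\bw_{z\ll x}\delta(z,A)\ge\bw_{z\ll x}\bv_{a\in A}X(z,a)=\sigma(x,A).\]

\emph{Sufficiency.} Let $Y$ be a subspace of $(Z,\delta_Z)$ and let $f\colon Y\lra X$ be continuous. Define
\[F(z)=\bw_{\fu}\big(\delta_Z(z,\fu)\ct\ulim{\fu}f\big)\qquad(z\in Z),\]
where $\fu$ ranges over the ultrafilters on $Y$. For $z\in Y$, Lemma \ref{key} gives $f(z)\le F(z)$, and the principal ultrafilter at $z$ gives $F(z)\le k\ct f(z)=f(z)$. So $F$ extends $f$.

Let $z\in Z$, let $\fw$ be an ultrafilter on $Z$, and put $p=\delta_Z(z,\fw)$. By Lemma \ref{key}, it remains to show that $p\otimes F(z)\le\ulim{\fw}F$. Suppose not. Then there is $v\ll p\otimes F(z)$ such that $W=\{w\mid v\not\le F(w)\}$ belongs to $\fw$. Restrict $\fw$ to $W$. For each $w\in W$, choose an ultrafilter $\fu_w$ on $Y$ such that
\[v\not\le q_w\ct y_w,\qquad\text{where }q_w=\delta_Z(w,\fu_w)\text{ and }y_w=\ulim{\fu_w}f.\]
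Let $\fu$ be the ultrafilter of Lemma \ref{diag}, so that $p\with\ulim{\fw}q_w\le\delta_Z(z,\fu)$. For $B\in\fu$ we have $\bw f(B)\le y_w$ for almost all $w$, so $\ulim{\fu}f\le\ulim{\fw}y_w$. Hence
\[F(z)\le\delta_Z(z,\fu)\ct\ulim{\fu}f\le(p\with\ulim{\fw}q_w)\ct\ulim{\fw}y_w.\]
Together with \eqref{K-ineq}, this gives
\[v\ll p\otimes F(z)\le(\ulim{\fw}q_w)\ct(\ulim{\fw}y_w)\le\ulim{\fw}(q_w\ct y_w).\]
So $v\le q_w\ct y_w$ for almost all $w$, contrary to the choice of the $\fu_w$.
\end{proof}

\begin{cor}\label{finite}
If $\sQ$ is finite and satisfies \eqref{H}, then the separated injective $\sQ$-approach spaces are exactly the spaces $\Sigma L$ with $L$ a continuous $\sQ$-lattice.
\end{cor}

\begin{proof}
Let $L$ be a continuous $\sQ$-lattice. Lemmas \ref{cont} and \ref{sigma} apply. The directed joins of truth values in \eqref{star} are attained, so $z\ll p\ct\bv D$ implies $z\le p\ct d$ for some $d\in D$. Thus $p\ct-$ is Scott continuous. Each map $-\ct y$ reverses order, and so is continuous on the finite space $\sQ$. Apply Theorem \ref{main}.
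\end{proof}

\begin{rem}\label{K}
For a left continuous t-norm, the space $\mathbb K$ of \cite[Example 3.3]{YZ} has specialization $\mathbb K(x,y)=y\ra x$. Its cotensors are $p\ct y=p\with y$, and its joins are infima of real numbers. If $\mathbb K$ is injective, Theorem \ref{main} gives $r\with y=\inf_{p>r}p\with y$ for $r<1$, so $\with$ is continuous.
\end{rem}

\section{Injective $[0,1]$-approach spaces}

In this section the underlying lattice of $\sQ$ is $[0,1]$. By Lemmas \ref{cont} and \ref{sigma}, every continuous $\sQ$-lattice $L$ has a continuous underlying lattice, satisfies \eqref{star}, and gives a space $\Sigma L$ with $\Omega\Sigma L=L$. \emph{Retracts} are taken with respect to $\sQ$-Scott continuous maps.

Call $s\in[0,1)$ \emph{prime} if, for all $p$ and $q$,
\[p\with q>s\iff p>s\text{ and }q>s.\]
For a t-norm the implication from left to right is automatic, so $s$ is prime iff $p\with p>s$ for all $p>s$.

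\begin{thm}\label{retract}
Let $\with$ be a left continuous t-norm and $L$ a continuous $[0,1]$-lattice. The following are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\Sigma L$ is injective.
\item $r\ct y=\bv_{p>r}(p\ct y)$ for all $r<1$ and $y\in L$.
\item No retract of $L$ has exactly two elements.
\end{enumerate}
\end{thm}

\begin{thm}\label{classification}
Let $\sQ=([0,1],\with,k)$ be a quantale. The following are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item The separated injective $\sQ$-approach spaces are exactly the spaces $\Sigma L$ with $L$ a continuous $\sQ$-lattice.
\item $\sQ$ has no prime element.
\item $k=1$, and for each $r<1$ there is $p>r$ with $p\with p\le r$.
\end{enumerate}
\end{thm}

Both theorems depend on the following two lemmas. The first says that cotensors are always close to being Scott continuous. The second extracts a prime from any failure of continuity in the scalar variable.

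\begin{lem}\label{almost}
Let $L$ be a continuous $\sQ$-lattice and $D\subseteq L_0$ a directed set. If $q<p$, then
\[p\ct\bv D\le\bv_{d\in D}(q\ct d).\]
\end{lem}

\begin{proof}
If $z\ll p\ct\bv D$, then $q<p\le\bv_dL(z,d)$ by \eqref{star}. So $z\le q\ct d$ for some $d\in D$.
\end{proof}

\begin{lem}\label{prime}
Let $\with$ be a left continuous t-norm and $L$ a continuous $[0,1]$-lattice. Suppose that $r<1$ and $y\in L$ are such that
\[a\coloneqq\bv_{p>r}(p\ct y)\ <\ b\coloneqq r\ct y.\]
Then $s=L(b,a)$ is prime and $\{a,b\}$ is a retract of $L$.
\end{lem}

\begin{proof}
Let $U=\{u\mid u\le b,\ u\not\le a\}$.

\textbf{Step 1}. We show that $L(u,a)=s$ for all $u\in U$. First, $L(u,y)=r$ for $u\in U$. Indeed, $u\le b$ gives $L(u,y)\ge r$, and if $p=L(u,y)$ were greater than $r$, then $u\le p\ct y\le a$. Now apply \eqref{star} to the directed join that defines $a$:
\[L(u,a)=\bw_{z\ll u}\bv_{p>r}\big(p\ra L(z,y)\big).\]
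Every $z\ll u$ satisfies $L(z,y)\ge r$. At least one such $z$ lies in $U$, and for it $L(z,y)=r$. Hence $L(u,a)=\bv_{p>r}(p\ra r)$. This value does not depend on $u$, and $b\in U$.

\textbf{Step 2}. We show that $s$ is prime. Since $b\not\le a$, we have $s<1$. Let $t>s$. Then $t\otimes b\le b$ and $t\otimes b\not\le a$. By Step 1,
\[t\ra s=L(t\otimes b,a)=s.\]
So $t\with t'>s$ whenever $t'>s$.

\textbf{Step 3}. We construct the retraction. Let $c$ be the directed join $\bv_{t>s}(t\ct a)$, and note that $a\le c$. Given $t>s$, choose $q$ with $s<q<t$. By Lemma \ref{almost} and Step 2,
\begin{equation}\label{stable}
t\ct c\le\bv_{t'>s}\big((q\with t')\ct a\big)\le c.
\end{equation}
Moreover, $b\not\le c$. Otherwise, choose $z\ll b$ with $z\in U$. Then $z\le t\ct a$ for some $t>s$, so $L(z,a)>s$, contrary to Step 1.

Define $\rho(u)=a$ if $u\le c$, and $\rho(u)=b$ otherwise. Then $\rho$ fixes $a$ and $b$ and preserves directed joins. To see that it preserves the $[0,1]$-order, we only need $L(u,v)\le s$ for $u\not\le c$ and $v\le c$. If $t=L(u,v)$ were greater than $s$, then \eqref{stable} would give $u\le t\ct v\le t\ct c\le c$.

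Thus $\{a,b\}$ is a complete $[0,1]$-lattice, and both $\rho$ and the inclusion are $[0,1]$-Scott continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
$(1)\Leftrightarrow(2)$ The proper open sets of the lower topology on $[0,1]$ are the intervals $[0,t)$. So (2) says exactly that each map $-\ct y$ is continuous. By Theorem \ref{main}, it remains to show that (2) makes each map $r\ct-$ Scott continuous. For $r=1$ this map is the identity. For $r<1$ and $D$ directed, (2) and Lemma \ref{almost} give
\[r\ct\bv D=\bv_{p>r}\Big(p\ct\bv D\Big)\le\bv_{d\in D}(r\ct d).\]

$(2)\Rightarrow(3)$ Suppose that $L$ has a two-element retract. Being a complete $[0,1]$-lattice, it can be identified with a subset $\{a<b\}$ of $L$. Let $\rho$ be the retraction and put $s=L(b,a)<1$. For $p>s$,
\[L(\rho(p\ct a),a)\ge L(p\ct a,a)\ge p>s,\]
so $\rho(p\ct a)=a$. As $\rho$ preserves directed joins, (2) gives $\rho(s\ct a)=a$. But $b\le s\ct a$, so $b=\rho(b)\le a$, a contradiction.

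$(3)\Rightarrow(2)$ This is Lemma \ref{prime}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
$(1)\Rightarrow(2)$ Suppose that $s$ is prime; then $s<k$. Consider $T=\{s,1\}$ as a $\sQ$-ordered subset of $(\sQ,\ra)$. We have $T(1,s)=s$, and the other three values of $T$ are $1$. If $v\le s<u$, then $u\ra v\le s$. So the map that sends $[0,s]$ to $s$ and $(s,1]$ to $1$ is a $\sQ$-order-preserving retraction onto $T$. Hence $T$ is a complete $\sQ$-lattice. Being finite, it satisfies \eqref{star} and is continuous.

In $T$, the cotensor $p\ct s$ equals $1$ exactly when $p\in[0,s]$. This interval is not open in the lower topology. By Theorem \ref{main}, $\Sigma T$ is not injective.

$(2)\Rightarrow(3)$ Suppose that $k<1$, and put $s=1\ra k$. Since $1\with1=1$, the inequality $1\with t\ge k$ implies $1\with t=1$. It follows that
\[t>s\iff1\with t>k\iff1\with t=1.\]
In particular, $s<1$. If $p,q>s$, then $1\with p\with q=1\with q=1$. If $p\with q>s$, then $1\with p=1\with1\with p\ge1\with q\with p=1$, and likewise $1\with q=1$. So $s$ is prime, contrary to (2). Hence $k=1$, and the rest of (3) restates the absence of primes for a t-norm.

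$(3)\Rightarrow(1)$ By (3), $\with$ is a t-norm without primes. By Lemma \ref{prime}, every continuous $[0,1]$-lattice $L$ satisfies condition (2) of Theorem \ref{retract}, so $\Sigma L$ is injective. Theorem \ref{main} supplies the other inclusion.
\end{proof}

Now let $\with$ be a continuous t-norm. Its idempotents form a closed set $E\subseteq[0,1]$ containing $0$ and $1$. By the ordinal sum theorem \cite{KMP}, the closure of each connected component of $[0,1]\setminus E$ is isomorphic to the \L ukasiewicz t-norm or to the product t-norm. We call these closed intervals the \emph{summands}. We say that $\with$ is a \emph{well-ordered ordinal sum of \L ukasiewicz t-norms} if $E$ is well-ordered by $\le$ and every summand is of \L ukasiewicz type.

\begin{cor}\label{ordinal}
Let $\with$ be a continuous t-norm. Then $\Sigma L$ is injective for every continuous $[0,1]$-lattice $L$ if and only if $\with$ is a well-ordered ordinal sum of \L ukasiewicz t-norms.
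\end{cor}

\begin{proof}
If $r\notin E$, then $r\with r<r$, so $r$ is not prime by continuity of $\with$.

Let $r\in E$ with $r<1$. If $r$ is the left end of a \L ukasiewicz summand, it is clearly not prime. Conversely, suppose that $p>r$ and $p\with p\le r$. Then $p$ is not idempotent, and so lies inside a summand $[e,e']$ with $r\le e$. From $e\le p\with p\le r$ we get $p\with p=e=r$. So this summand starts at $r$ and is not of product type.

Thus there are no primes iff every idempotent $r<1$ is the left end of a \L ukasiewicz summand. A closed subset of $[0,1]$ is well-ordered iff none of its points is a limit of the set from the right. So the last condition is the one in the statement, and Theorem \ref{classification} applies.
\end{proof}

For each countable ordinal $\gamma\ge1$ there is such a t-norm with $E$ of order type $\gamma+1$, and different ordinals give non-isomorphic t-norms. Condition (S) forbids a \L ukasiewicz summand with positive left end \cite[Proposition 2.3]{YZ}, so it holds only when $\gamma=1$. This recovers \cite[Theorem 6.17]{YZ} and shows that (S) cannot be dropped from it.

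\begin{exmp}
The case $\gamma=2$ is the continuous t-norm
\[x\with y=\begin{cases}\max\{0,x+y-\frac12\},&x,y\le\frac12,\\ \max\{\frac12,x+y-1\},&x,y\ge\frac12,\\ \min\{x,y\},&\text{otherwise}.\end{cases}\]
It is not isomorphic to the \L ukasiewicz t-norm, yet all its continuous $[0,1]$-lattices are injective.
\end{exmp}

\begin{exmp}
Scott's theorem does not force the t-norm to be continuous. Rescale $[0,1]$ to $[0,3]$, and define a commutative operation by putting, for $x\le y$,
\[x\with y=\begin{cases}\max\{2,x+y-3\},&2\le x,\\ x,&1<x<2\le y,\\ x+y-2,&1<x,\ y<2,\ x+y>3,\\ \max\{0,x+y-3\},&x\le1,\ 2\le y,\\ 0,&\text{otherwise}.\end{cases}\]
This operation is monotone and left continuous, with unit $3$. Associativity follows from the following description. The interval $[2,3]$ is a \L ukasiewicz monoid. The set $M=\{0\}\cup(1,2)$ is a \L ukasiewicz semigroup with its unit removed. The monoid $[2,3]$ acts trivially on $M$ and by truncated translations on $[0,1]$. Every product of an element of $[0,1]$ with an element of $[0,2)$ is $0$.

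The operation is discontinuous at $(\frac32,\frac32)$. It satisfies condition (3) of Theorem \ref{classification}: take $p=\frac32$ for $r<\frac32$, take $p=\frac{r+2}2$ for $\frac32\le r<2$, and take $p=\frac{r+3}2$ for $2\le r<3$.
\end{exmp}

Lemma \ref{almost} has one more consequence. Let $[0,1]\text{-}{\sf ConLat}$ be the category of continuous $[0,1]$-lattices and $[0,1]$-Scott continuous right adjoints. It is known to be monadic over sets under (S); see \cite[Theorem 5.22]{YZ} and \cite[Theorem 17.30]{Zhang}. The general case is left open in \cite{YZ}.

\begin{prop}
For every continuous t-norm, $[0,1]\text{-}{\sf ConLat}$ is monadic over sets.
\end{prop}

\begin{proof}
We use three results that \cite{YZ} proves for all continuous t-norms.
\begin{enumerate}[label=(\alph*)]
\item The category is complete, with limits formed as in sets (Proposition 5.19 and its proof).
\item A separated $[0,1]$-ordered set that admits a one-to-one $[0,1]$-Scott continuous right adjoint into a continuous $[0,1]$-lattice is itself a continuous $[0,1]$-lattice (Lemma 5.20).
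\item The forgetful functor to sets creates split coequalizers (Proposition 5.24).
\end{enumerate}
By the general adjoint functor theorem and Beck's theorem \cite{MacLane}, only the solution set condition is missing. So it suffices to show that each subset $S$ of a continuous $[0,1]$-lattice $L$ lies in a subobject whose size is bounded in terms of $|S|$.

Let $M$ be the set of all meets of elements $p\ct a$ with $p\in[0,1]$ and $a\in S$. It contains $S$ and is closed under meets and cotensors. Write $m(z)$ for the least element of $M$ above $z$, and put
\[N=\{x\in L\mid m(z)\le x\text{ for all }z\ll x\}.\]
Then $M\subseteq N$, and $N$ is closed under meets and, by interpolation, under directed joins. Each $x\in N$ is the join of the directed set $D=\{m(z)\mid z\ll x\}\subseteq M$. Hence $|N|\le2^{|M|}$, where $|M|\le2^{|[0,1]\times S|}$. Since $\bw_{q<p}(q\ct x)=p\ct x$, Lemma \ref{almost} gives
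\[p\ct x=\bw_{q<p}\bv_{d\in D}(q\ct d)\in N.\]
So $N$ is closed under meets, cotensors and directed joins. Its inclusion in $L$ is therefore a $[0,1]$-Scott continuous right adjoint, and $N$ is a subobject by (b).
\end{proof}

Theorem \ref{main} describes the injective spaces for every quantale satisfying \eqref{H}, but the criterion of Theorem \ref{classification} is particular to $[0,1]$. Finite quantales may have primes and still satisfy Scott's theorem, by Corollary \ref{finite}. We have not found an intrinsic criterion that covers all quantales, and we do not know whether \eqref{H} can be removed from Theorem \ref{main}.

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{Gierz} G. Gierz, K.H. Hofmann, K. Keimel, J.D. Lawson, M. Mislove, D.S. Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{GH} G. Gutierres, D. Hofmann, Approaching metric domains, Applied Categorical Structures 21 (2013); arXiv:1103.4744.

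\bibitem{Hof} D. Hofmann, Injective spaces via adjunction, Journal of Pure and Applied Algebra 215 (2011); arXiv:0804.0326.

\bibitem{KMP} E.P. Klement, R. Mesiar, E. Pap, \emph{Triangular Norms}, Kluwer, 2000.

\bibitem{LT} H. Lai, W. Tholen, Quantale-valued topological spaces via closure and convergence, Topology and its Applications 230 (2017); arXiv:1604.08813.

\bibitem{LiZ} W. Li, D. Zhang, Scott approach distance on metric spaces, Applied Categorical Structures 26 (2018); arXiv:1610.06341.

\bibitem{MacLane} S. Mac Lane, \emph{Categories for the Working Mathematician}, 2nd edition, Springer, 1998.

\bibitem{Scott72} D.S. Scott, Continuous lattices, in: \emph{Toposes, Algebraic Geometry and Logic}, Lecture Notes in Mathematics 274, Springer, 1972, 97--136.

\bibitem{Stubbe05} I. Stubbe, Categorical structures enriched in a quantaloid: categories, distributors and functors, Theory and Applications of Categories 14 (2005) 1--45.

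\bibitem{Stubbe06} I. Stubbe, Categorical structures enriched in a quantaloid: tensored and cotensored categories, Theory and Applications of Categories 16 (2006) 283--306.

\bibitem{Yao} W. Yao, A categorical isomorphism between injective stratified fuzzy $T_0$ spaces and fuzzy continuous lattices, IEEE Transactions on Fuzzy Systems 24 (2016).

\bibitem{YZ} J. Yu, D. Zhang, Continuous $[0,1]$-lattices and injective $[0,1]$-approach spaces, Fuzzy Sets and Systems 444 (2022); arXiv:2102.02939. Statement numbers refer to the arXiv text.

\bibitem{Zhang} D. Zhang, Introductory notes on real-enriched categories, arXiv:2403.09716.

\end{thebibliography}

\end{document}
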